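# Short Ray Trajectories in Lossy Wave-Chaotic Scattering Systems: An Impedance Normalization Valid at Every Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

Short ray trajectories must be accounted for before the impedance of a cavity can be compared with random matrix theory. The existing correction was derived without loss and is carried to lossy cavities by analytic continuation, which produces sums that may diverge. We obtain the lossy normalization for an arbitrary passive reciprocal $N$-port cavity containing a perturber whose scattering matrix is drawn from the circular orthogonal ensemble. The continued resistance must be replaced by a positive matrix that measures the power delivered to the perturber. We prove that the resulting normalized impedance follows the universal distribution, with a calculable loss parameter and an error bound that holds from isolated to strongly overlapping resonances. The order of the bound is optimal. We also show that the continued formula can fail by an unbounded factor, and that port-to-port trajectories and the loss parameter together do not determine the fluctuations.

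**PACS numbers:** 05.45.Mt, 03.65.Nk, 03.65.Sq, 05.60.Gg

## I. Introduction

Random matrix theory (RMT) describes a wave-chaotic cavity once the system-specific part of its response has been removed. For the scattering matrix of a lossless system this is done with the Poisson kernel [1,2]. For the impedance it is done with the random coupling model [3,4]. Hart, Antonsen and Ott [5] added short ray trajectories to that model. Yeh et al. [6] then showed, in a two-port microwave billiard, that these trajectories account for the averaged impedance and bring the normalized data closer to RMT.

Loss is the weak point of this theory. The average resistance and reactance are continued to complex wavenumber, so a trajectory of length $L$ acquires a weight that grows like $e^{\kappa L}$, where $\kappa$ is the attenuation constant. Reference [6] points out that the sums may then diverge and treats them as asymptotic. We know of no error bound for this procedure.

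Several related results are available. Many weakly coupled channels are known to act like uniform absorption in a limit [7,8], and the effects of inhomogeneous loss have been calculated [9]. Distributions for uniformly absorbing RMT cavities are reviewed in Refs. [10,11]. At strong loss, low moments follow from diagrammatic expansions [12], and Köhnes and Guhr [13] have derived the Gaussian limit of off-diagonal scattering amplitudes together with its first correction. Closest in form to our result is Addissie's model of a lossy antenna, in which the fluctuating part of the impedance is multiplied by a radiation efficiency [14]. The separation of stirred from unstirred power is also familiar in reverberation chambers [15].

Here we prove a normalization formula that covers any number of ports, any fixed geometry and any amount of loss, with an error bound of optimal order. The only statistical assumption concerns the perturber. The main tool is an exact identity that compares absorption in two different channels. We obtain it by integration by parts on the ensemble, a technique used for scattering matrices in Ref. [16] and for Gaussian approximation in Stein's method [17].

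Section II recalls the existing theory, and Sec. III defines the model. Section IV states and proves the result, shows that its error is sharp, and compares it with Refs. [5,6]. The work is entirely analytical.

## II. Review of Theory

With time dependence $e^{-i\omega t}$, the normalization of Refs. [5,6] can be written

$$Z=Z_{avg}+R_{avg}^{1/2}(\xi-1)R_{avg}^{1/2}.\tag{1}$$

Our $\xi$ is the quantity called $i\xi$ there. The matrix $Z_{avg}$ is the radiation impedance plus a sum of terms $p_bc_be^{(ik-\kappa)L_b}$. Here $b$ labels port-to-port trajectories of length $L_b$ and amplitude $c_b$, and $p_b$ is the probability that the trajectory is not blocked by a perturber. The matrix $R_{avg}$ is the lossless $\mathrm{Re}\,Z_{avg}$ continued by $k\to k+i\kappa$. The claim is that $\xi$ is distributed as a universal matrix $\xi_\alpha$, with loss parameter $\alpha=\kappa/\Delta k$, where $\Delta k$ is the mean mode spacing.

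We use the circular-ensemble form of $\xi_\alpha$. Let $U$ belong to the $M\times M$ circular orthogonal ensemble (COE), the ensemble of symmetric unitary matrices invariant under $U\to uUu^T$ for unitary $u$. Let $x$ be a real $M\times N$ matrix with orthonormal columns. Then $\xi_\alpha$ is the limit in distribution, as $M\to\infty$, of

$$1+2x^T(U^{-1}-\rho)^{-1}x,\qquad \rho^2=1-4\pi\alpha/M.\tag{2}$$

Section IV C includes a proof that the limit exists. Expansion in eigenvectors of $U$ gives the customary form $\pi^{-1}\sum_n w_nw_n^T/(\alpha-ik_n)$, with Gaussian vectors $w_n$ and RMT levels $k_n$ of unit mean spacing.

## III. Model

We divide the system into a fixed cavity and a perturber, which exchange waves through $M$ channels. Let $\hat a$ be the amplitudes leaving the perturber and $\hat b$ those arriving at it. At a given frequency, any linear reciprocal cavity relates these to the $N$ port voltages and currents by

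$$\hat V=Z_a\hat I+2t^T\hat a,\qquad \hat b=t\hat I+r\hat a,\tag{3}$$

where $Z_a$ and $r$ are symmetric. Thus $Z_a$ is the impedance when the perturber is replaced by a perfect absorber. In ray terms, $Z_a$ contains the trajectories that miss the perturber, $t$ those from a port to the perturber, and $r$ those from the perturber back to itself. We do not use the ray approximation in the proofs.

The perturber imposes $\hat a=U\hat b$, with $U$ drawn from the COE. Therefore

$$Z=Z_a+2t^TGt,\qquad G=(U^{-1}-r)^{-1}.\tag{4}$$

A matrix distributed by the Poisson kernel is a COE matrix behind a fixed lossless barrier [2,11]. The barrier can be counted as part of the cavity, so ensembles of the type assumed in Ref. [5] are included.

Define

$$R_s=t^\dagger t,\qquad R_d=\mathrm{Re}\,Z_a-R_s,\qquad \Gamma=1-r^\dagger r.\tag{5}$$

We call $R_s$ the *stirred resistance*. It gives the power that the ports deliver to an absorbing perturber, while $R_d$ gives the power dissipated on the way. Passivity means that the absorbed power $\mathrm{Re}(\hat I^\dagger\hat V)+\|\hat a\|^2-\|\hat b\|^2$ is nonnegative:

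$$\hat I^\dagger R_d\hat I+2\,\mathrm{Re}\big[\hat I^\dagger(t^T-t^\dagger r)\hat a\big]+\hat a^\dagger\Gamma\hat a\ge0.\tag{6}$$

We assume $R_s>0$ and $\|r\|<1$, where $\|\cdot\|$ is the operator norm. The second condition says that every wave leaving the perturber suffers some loss. Put $W=R_s^{1/2}$ and

$$\gamma=\mathrm{Tr}\,\Gamma,\qquad \nu=\sqrt{1+\gamma},\qquad \mu=\|\Gamma\|,\qquad \lambda=\|W^{-1}R_dW^{-1}\|,$$

$$\delta=\min\{1,\ \mu+\sqrt{\lambda\mu}\}.\tag{7}$$

## IV. Results

### A. The normalization

Define the normalized impedance $\xi$ and the loss parameter by

$$\boxed{\,Z=Z_a+W^T(\xi-1)W,\qquad \alpha=\frac{\mathrm{Tr}(1-r^\dagger r)}{4\pi}\,}\tag{8}$$

Let $\zeta=\nu(\xi-1)/2$ and $\zeta_\alpha=\nu(\xi_\alpha-1)/2$. The factor $\nu$ keeps the fluctuations of order one at strong loss.

**Theorem.** *For every cavity of Sec. III, $\langle Z\rangle=Z_a$. For every smooth, compactly supported function $\phi$ of a complex symmetric $N\times N$ matrix,*

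$$\big|\langle\phi(\zeta)\rangle-\langle\phi(\zeta_\alpha)\rangle\big|\le C\,\frac{\delta}{\sqrt{1+\gamma}}.\tag{9}$$

*The constant $C$ depends only on $\phi$ and $N$. The same bound holds for every polynomial $\phi$ in $\zeta$ and $\bar\zeta$ once $\gamma$ exceeds a constant $\gamma_0(\phi,N)$.*

To interpret the bound, put $M_{\rm eff}=\gamma/\delta$. This is of order $M$ when the perturber channels suffer comparable losses and $\lambda$ is no larger than a constant times $\mu$. Since $\delta\le1$,

$$\frac{\delta}{\sqrt{1+\gamma}}\le\min\Big\{\frac1{\sqrt{M_{\rm eff}}},\ \frac{\sqrt\gamma}{M_{\rm eff}}\Big\}.\tag{10}$$

The error is thus $O(M_{\rm eff}^{-1/2})$ uniformly in the loss, and $O(M_{\rm eff}^{-1})$ at fixed $\alpha$. The walls need not be chaotic, and the short trajectories may be arbitrarily strong.

We begin the proof with two reductions. First, $G=\sum_{n\ge0}U(rU)^n$, and the COE is invariant under $U\to e^{i\theta}U$. Hence $\langle G\rangle=0$ and $\langle Z\rangle=Z_a$.

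Second, a complex symmetric matrix has a Takagi factorization $r=ur_0u^T$, with $u$ unitary and $r_0\ge0$ diagonal. The factor $u$ can be absorbed into $U$ and $t$. We may therefore take $r$ real and nonnegative. With $x=tW^{-1}$,

$$x^\dagger x=1,\qquad \zeta=\nu g,\qquad g=x^TGx.\tag{11}$$

In general $x$ is complex. We treat real $x$ in Sec. IV C and complete the proof in Sec. IV D. Throughout, $\phi$ is taken real, and $C$ denotes constants independent of $M$, $r$ and $x$.

### B. Averages over the perturber

In this subsection $r$ is real symmetric with $\|r\|<1$. Then $G$ is symmetric and $G^\dagger=\bar G$. By an *element* of $G$ we mean $p^TGq$, where $p,q$ are fixed complex vectors of norm at most one.

Since $U^{-1}G=1+rG$ and $U$ is unitary,

$$\bar G\,\Gamma G=1+rG+\bar Gr,\qquad \langle\bar G\,\Gamma G\rangle=1.\tag{12}$$

**Lemma 1.** *Let $2^{-1/2}\le r<1$, and let $x$ be real with $x^Tx=1$. Let $\mathbf 1_\Lambda$ be the indicator of the event $\|g\|\le\Lambda$. Then, for every vector $y$ and every element,*

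$$\mathbf 1_\Lambda\|\Gamma^{1/2}Gx\|\le C_\Lambda,\qquad \langle\mathbf 1_\Lambda\|x^TGy\|^2\rangle\le C_\Lambda\|y\|^2,\qquad \mathrm{Prob}(|p^TGq|>u)\le C/u.\tag{13}$$

*Proof.* For a unit vector $v$, put $X=\|\Gamma^{1/2}Gxv\|$. In Eq. (12) write $r=1-(1-r)$ and use $(1-r)^2\le\Gamma$. This gives $X^2\le1+2\|g\|+2X$, which proves the first bound.

For the second, let $P=xx^T$, $r'=r-P$ and $G'=(U^{-1}-r')^{-1}$. Then $\|r'\|<1$ and $1+r'\ge2^{-1/2}$, so

$$1-r'^2\ge2^{-1/2}(1-r')\ge2^{-1/2}P.$$

Equation (12) for $r'$ gives $\langle\|x^TG'y\|^2\rangle\le\sqrt2\,\|y\|^2$. The resolvent identity gives $x^TG=(1+g)x^TG'$, and the bound follows.

For the third, take a unit vector $p$ and put

$$\psi=p^\dagger(1+2rG)p=p^\dagger(1+rU)(1-rU)^{-1}p.$$

Replacing $U$ by $zU$ makes $\psi$ analytic in $|z|\le1$, with positive real part and value 1 at $z=0$. Averaging over the phase of $z$ gives $\langle\psi/(\psi+u)\rangle=1/(1+u)$. The real part of $\psi/(\psi+u)$ is nonnegative, and it is at least $1/2$ when $|\psi|\ge u$. Hence $\mathrm{Prob}(|\psi|\ge u)\le2/(1+u)$. Polarization and $\|r^{-1}\|\le\sqrt2$ extend this to all elements. ∎

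For integration by parts, let $Y=U^{-1}$ and define a derivative by $\partial_EY=EY+YE^T$. For anti-Hermitian $E$ it generates a symmetry of the COE, so $\langle\partial_EF\rangle=0$ for smooth $F$. We extend it complex-linearly to all $E$. Since $\bar Y=Y^{-1}$,

$$\begin{aligned}\partial_EG&=-GE(1+rG)-(1+Gr)E^TG,\\ \partial_E\bar G&=(1+\bar Gr)E\bar G+\bar GE^T(1+r\bar G).\end{aligned}\tag{14}$$

We write $\partial_{jm}$ when $E=e_je_m^T$.

**Lemma 2.** *For each integer $d\ge1$ there is a $\gamma_0$ such that, for $\gamma\ge\gamma_0$, every element satisfies $\langle|p^TGq|^{2d}\rangle\le C\nu^{-2d}$.*

*Let $\zeta_l=\nu p_l^TGq_l$, $l=0,1,\dots$, be finitely many scaled elements. Let $h$ be a smooth function of them which, with its first derivatives, is bounded by a polynomial. For sufficiently large $\gamma$,*

$$\langle\zeta_0h\rangle=\sum_lK_{0l}\Big\langle\frac{\partial h}{\partial\bar\zeta_l}\Big\rangle+O(\nu^{-1}),\qquad K_{0l}=(p_l^\dagger p_0)(q_l^\dagger q_0)+(p_l^\dagger q_0)(q_l^\dagger p_0).\tag{15}$$

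*The error is linear in the bound on $h$. Both statements remain true if $\nu^2=\gamma+O(1)$.*

*Proof.* Use $\sum_{jm}\langle\partial_{jm}[p_j(\Gamma Gq)_mh]\rangle=0$. By Eq. (14) this reads

$$\big\langle(\gamma+\mathrm{Tr}\,\Gamma rG)\,(p^TGq)\,h\big\rangle+\big\langle p^TG\Gamma(1+rG)q\;h\big\rangle=\langle Dh\rangle,\tag{16}$$

where $D=\sum_{jm}p_j(\Gamma Gq)_m\partial_{jm}$. For another element $y'=p'^TGq'$, Eqs. (12) and (14) give

$$\begin{aligned}Dy'&=-(p'^TGp)\,q^TG\Gamma(1+rG)q'+(p'\leftrightarrow q'),\\ D\bar y'&=\big[p'^\dagger(1+\bar Gr)p\big]\big[q'^\dagger(1+rG+\bar Gr)q\big]+(p'\leftrightarrow q').\end{aligned}\tag{17}$$

In the second line the exchanged term is added; in the first it carries the same minus sign. Equation (12) has two further consequences:

$$|q^TG\Gamma rGq'|\le1+|q^\dagger rGq|+|q'^\dagger rGq'|,$$

$$\mathrm{Re}(\gamma+\mathrm{Tr}\,\Gamma rG)=\tfrac12\gamma+\tfrac12\mathrm{Tr}(\Gamma\bar G\Gamma G)\ge\tfrac12\gamma.\tag{18}$$

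Let $X$ be the largest $L^{2d}$ norm of an element. It is finite because $\|r\|<1$. In Eq. (16) take $h=|y|^{2d-2}\bar y$ with $y=p^TGq$, and take the real part. Equations (17) and (18) and Hölder's inequality give

$$\gamma X^{2d}\le C_dX^{2d-2}(1+X)^2.$$

Thus $X\le2\sqrt{C_d/\gamma}$ when $\gamma\ge4C_d$, which is the moment bound.

It follows that, in $L^{2d}$ norm, $\gamma^{-1}\mathrm{Tr}\,\Gamma rG$ is $O(\nu^{-1})$ and $p^TG\Gamma(1+rG)q$ is $O(1)$. Likewise $Dy'=O(\nu^{-1})$, and $D\bar y'$ equals the corresponding $K$ up to $O(\nu^{-1})$. Multiplying Eq. (16) by $\nu/\gamma$ gives Eq. (15). ∎

**Gaussian limit.** Suppose $x^\dagger x=1$, with $x$ possibly complex. For the independent entries $\zeta_l$ of $\zeta$, the matrix $K$ is diagonal. It equals 2 for diagonal entries of $\zeta$ and 1 for the others.

Fix a unit vector $(c_l)$ and let $F(u)=\langle\exp(iu\,\mathrm{Re}\sum_l\bar c_l\zeta_l)\rangle$. Equation (15) gives

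$$F'=-\sigma^2uF+O\big((1+|u|)/\nu\big),\qquad \sigma^2=\tfrac12\sum_lK_{ll}|c_l|^2.$$

Hence $|F-e^{-\sigma^2u^2/2}|\le C(|u|+u^2)/\nu$. By Fourier inversion,

$$\langle\phi(\zeta)\rangle=\langle\phi\rangle_{\rm Gauss}+O(\nu^{-1}),\tag{19}$$

where the Gaussian distribution does not depend on $r$ or $x$. For polynomial $\phi$, Eq. (19) follows from Eq. (15) by induction on the degree.

### C. Redistributing the loss

**Proposition.** *If $x$ is real, then Eq. (9) holds with $\mu$ in place of $\delta$.*

Write $f(g)=\phi(\nu g)$ and $\Phi(r)=\langle f(g)\rangle$, with $\nu$ held fixed as $r$ varies. Let $f'$ be the holomorphic derivative of $f$, regarded as a linear form on symmetric matrices. Let $f''$ and $H$ be the holomorphic and antiholomorphic derivatives of $f'$. For diagonal $r$, define

$$a_j=x^TGe_j,\qquad w_{jm}=a_ja_m^T+a_ma_j^T,\qquad T_j=\langle f'[w_{jj}]\rangle.$$

Since $\partial g/\partial r_j=a_ja_j^T$, we have $\partial\Phi/\partial r_j=\mathrm{Re}\,T_j$.

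**Lemma 3 (two-channel identity).** *If $j\ne m$ and $x^Te_j=x^Te_m=0$, then*

$$T_j=r_jB_{jm}-r_mA_{jm},\tag{20}$$

*where the following quantities are symmetric in $j$ and $m$:*

$$\begin{aligned}B_{jm}&=\langle H[w_{jm},\bar w_{jm}]\rangle,\\ A_{jm}&=\big\langle f'[2G_{jm}w_{jm}+G_{jj}w_{mm}+G_{mm}w_{jj}]+f''[w_{jm},w_{jm}]\big\rangle.\end{aligned}$$

*Proof.* Equation (14) gives

$$\partial_{jm}a_j=-r_m(G_{jm}a_j+G_{jj}a_m),\qquad \partial_{jm}a_m=-a_j-r_m(G_{mm}a_j+G_{jm}a_m),$$

$$\partial_{jm}g=-r_mw_{jm},\qquad \partial_{jm}\bar g=r_j\bar w_{jm}.$$

Substitute these into $\langle\partial_{jm}f'[w_{jm}]\rangle=0$. ∎

Exchanging $j$ and $m$ lets us eliminate either $A$ or $B$. With $\Gamma_j=1-r_j^2$,

$$r_jT_j-r_mT_m=(\Gamma_m-\Gamma_j)B_{jm},\tag{21}$$

$$\frac{T_j}{r_j}-\frac{T_m}{r_m}=\frac{\Gamma_m-\Gamma_j}{r_jr_m}A_{jm}.\tag{22}$$

The first form will control weak loss, and the second strong loss.

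*Proof of the Proposition.* Fix a large $\gamma_0$, and call the loss *strong* if $\gamma\ge\gamma_0$ and *weak* otherwise. At weak loss, $\nu$ is bounded and $\phi$ has compact support. We show that for every $M'\ge M+N$,

$$\big|\Phi(r)-\Phi\big(\sqrt{1-\gamma/M'}\;1_{M'}\big)\big|\le C\mu/\nu.\tag{23}$$

If $\mu\ge1/2$, this is trivial at weak loss and follows from Eq. (19) at strong loss. So assume $\mu<1/2$.

*Step 1: adding channels.* Append $M'-M$ channels with $r_j=1$, on which $x$ vanishes. The original block of the enlarged $G$ is $(Y'-r)^{-1}$, where $Y'=Y_{11}+Y_{12}(1-Y_{22})^{-1}Y_{21}$. The matrix $Y'$ is symmetric and unitary, and its distribution is invariant under $Y'\to uY'u^T$. It is therefore a COE matrix, and $\Phi$ is unchanged.

Multiplying the enlarged $r$ by a number slightly less than one restores $\|r\|<1$. The resulting changes in $\Phi$, $\gamma$ and $\mu$ can be made arbitrarily small, by almost sure convergence and, for polynomials, Lemma 2. We may thus assume $M=M'$.

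*Step 2: a continuity bound.* Under a real symmetric change $\dot r=\sum_id_iy_iy_i^T$, with orthonormal $y_i$,

$$\dot g=\sum_id_i(x^TGy_i)(x^TGy_i)^T.$$

Lemma 1 at weak loss, and Lemma 2 at strong loss, give

$$|\dot\Phi|\le C\nu^{-1}\sum_i|d_i|.\tag{24}$$

In the strong case, the matrices used below all have $\mathrm{Tr}\,\Gamma=\gamma+O(\mu)$, so Lemma 2 applies to them.

*Step 3: separating the ports.* With $P=xx^T$, replace $r$ by

$$\sqrt{1-\mu}\,P+(1-P)r(1-P).$$

The change has rank at most $2N$ and norm at most $3\mu$. By Eq. (24) it changes $\Phi$ by $O(\mu/\nu)$, and it changes $\mathrm{Tr}\,\Gamma$ by $O(\mu)$.

After a real orthogonal change of basis, $r$ is diagonal and $x$ consists of the first $N$ coordinate vectors. Lemma 3 now applies to all $j,m>N$, and these channels have $0<\Gamma_j\le\mu$. The sums in Step 4 run over them.

*Step 4, strong loss.* Move the $\Gamma_j$ linearly to their mean as a parameter $s$ goes from 0 to 1. Then $\sum_j\dot\Gamma_j=0$ and $\sum_j|\dot\Gamma_j|\le C\gamma$. For any fixed $m>N$, Eq. (22) gives

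$$\dot\Phi=-\frac12\,\mathrm{Re}\sum_{j\ne m}\dot\Gamma_j\,\frac{\Gamma_m-\Gamma_j}{r_jr_m}A_{jm}.\tag{25}$$

Each term of $\nu^2A_{jm}$ has the form $\langle\zeta_0h\rangle$, where $\zeta_0$ is a scaled element one of whose vectors is $e_j$. The function $h$ is a product of unconjugated scaled elements and a derivative of $\phi(\zeta)$. It therefore depends on conjugated elements only through $\bar\zeta$, whose vectors are columns of $x$.

These columns are orthogonal to $e_j$, so the sum in Eq. (15) vanishes. Hence $|A_{jm}|\le C\nu^{-3}$, and

$$|\dot\Phi|\le C\gamma\mu\nu^{-3}\le C\mu/\nu.$$

*Step 4, weak loss.* Move the $\log r_j$ linearly to their mean, so that $\sum_j\dot r_j/r_j=0$. Since $\Gamma_j\le-\log r_j^2\le(1+\mu)\Gamma_j$, we have $\sum_j|\dot r_j/r_j|\le C\sum_m\Gamma_m$ along the path. Equation (21) gives

$$\dot\Phi=\frac1{\sum_m\Gamma_m}\sum_{j\ne m}\frac{\dot r_j}{r_j}\,\Gamma_m(\Gamma_m-\Gamma_j)B_{jm}.\tag{26}$$

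Choose $\Lambda$ so that $f$ is supported in $\|g\|\le\Lambda$. By Lemma 1,

$$\sum_m\Gamma_m|B_{jm}|\le C\big\langle\mathbf 1_\Lambda\|a_j\|^2\,\|\Gamma^{1/2}Gx\|^2\big\rangle\le C.$$

Hence $|\dot\Phi|\le C\mu$. Along this path $\mathrm{Tr}\,\Gamma$ changes by $O(\mu\gamma)$, which is $O(\mu)$ because the loss is weak.

*Step 5.* In both cases the channels $j>N$ now have equal loss, and their total loss is $\gamma+O(\mu)$. Also $\gamma/M'\le\mu$. The final $r$ therefore differs from $\sqrt{1-\gamma/M'}\,1_{M'}$ by $O(\mu)$ in trace norm. Equation (24) completes the proof of Eq. (23).

Finally, apply Eq. (23) to the matrices of Eq. (2), for which $\mu=\gamma/M$. Their averages form a Cauchy sequence as $M\to\infty$, and Lemma 1 prevents probability from escaping to infinity. Thus $\xi_\alpha$ exists. At strong loss, Lemma 2 also gives convergence of the moments. Letting $M'\to\infty$ in Eq. (23) proves the Proposition. ∎

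### D. Coupling to the ports

It remains to treat complex $x$. Fix a small constant $c_0$ depending on $N$. If $\delta>c_0$, Eq. (9) is trivial at weak loss. At strong loss it follows from Eq. (19), applied to both $\zeta$ and $\zeta_\alpha$. So let $\delta\le c_0$.

*Passivity makes $x$ nearly real.* The Cauchy–Schwarz inequality for the nonnegative form (6) gives

$$\|(\bar t-rt)W^{-1}\|\le\sqrt{\lambda\mu}.$$

Since $\|1-r\|\le\mu$, it follows that

$$\|\bar xJ-x\|\le\delta,\qquad J=\bar WW^{-1}.\tag{27}$$

The singular values of $J$ therefore lie in $[1-\delta,1+\delta]$. Its eigenvalues are positive, because $J$ is a product of two positive definite matrices, so they lie in the same interval.

Take a unitary basis in which $J$ is upper triangular. Then $J^\dagger-J^{-1}=(J^\dagger J-1)J^{-1}=O(\delta)$, and $J^{-1}$ is upper triangular. The off-diagonal part of $J$ is thus $O(\delta)$. Hence $J=1+O(\delta)$ and $\|\bar x-x\|\le C\delta$.

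Let $x_0$ be the isometric factor in the polar decomposition of $\mathrm{Re}\,x$. It is real, and $\|x-x_0\|\le C\delta$. By the Proposition, it suffices to show that replacing $x$ by $x_0$ changes $\Phi$ by $O(\delta/\nu)$.

*Strong loss.* Join $x_0$ to $x$ by the isometric polar factors $x(s)$ of $x_0+s(x-x_0)$. These satisfy $\|\dot x\|\le C\delta$. Applying Eq. (15) to $\dot\zeta=\nu(\dot x^TGx+x^TG\dot x)$ gives

$$\dot\Phi=2\,\mathrm{Re}\sum_{ll'}K(\dot\zeta_l,\zeta_{l'})\Big\langle\frac{\partial^2\phi}{\partial\zeta_l\partial\bar\zeta_{l'}}\Big\rangle+O(\delta/\nu),\tag{28}$$

where $K$ is extended sesquilinearly. Because $x^\dagger x=1$ along the path, $K(\zeta_l,\zeta_{l'})$ is constant. Thus $K(\dot\zeta_l,\zeta_{l'})$ is an anti-Hermitian matrix. The matrix of second derivatives is Hermitian, so the sum is purely imaginary. Only the error term remains.

*Weak loss.* Put $y=x-x_0$ and $g_0=x_0^TGx_0$. Then $g=g_0+\Delta$, where

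$$\Delta=y^TGx_0+x_0^TGy+y^TGy.$$

Choose $\Lambda$ so that $f$ is supported in $\|g\|\le\Lambda-1$. On the event $\|g_0\|\le\Lambda$,

$$|f(g)-f(g_0)|\le C\|x_0^TGy\|+C\min\{1,\|y^TGy\|\}.$$

By Lemma 1, the two terms contribute $O(\delta)$ and $O(\delta^2\log(1/\delta))$ to the average. Outside this event, $f(g)$ and $f(g_0)$ both vanish unless $\|\Delta\|>1$. By Lemma 1 that has probability $O(\delta)$. This proves the Theorem. ∎

### E. Sources of errors

The order of the bound (9) cannot be improved. Take $N=1$, $Z_a=1$, $t=\sqrt\rho\,e_1$ and $r=\rho\,1_M$, with $1/2\le\rho<1$. This cavity satisfies Eq. (6) and has $\mu=1-\rho^2$, $\gamma=M\mu$ and $\delta\le3\mu$.

In Eq. (16) put $p=q=e_1$ and $h=\bar g^2$. All powers of $\bar g$ average to zero, so Eqs. (17) and (15) give

$$\langle Dh\rangle=4\big\langle\bar g(1+\rho\bar g)(1+\rho g+\rho\bar g)\big\rangle=8\rho\,\nu^{-2}+O(\nu^{-3}).$$

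The left side of Eq. (16) is

$$(\gamma+\mu)\langle g\bar g^2\rangle+\rho\mu\sum_j\big\langle(G_{jj}g+G_{1j}^2)\,\bar g^2\big\rangle.$$

By Lemma 2, the summand is $O(\nu^{-5})$ for $j\ne1$ and $O(\nu^{-4})$ for $j=1$. Hence

$$\langle\zeta\bar\zeta^2\rangle=8\rho/\nu+O(\nu^{-2}).\tag{29}$$

The universal value follows by letting $\rho\to1$ at fixed $\gamma$. The two third moments therefore differ by

$$8(1-\rho)/\nu+O(\nu^{-2}),\qquad\text{with}\quad 8(1-\rho)\ge\delta.$$

At fixed $\rho$ and large $M$, this attains Eq. (9) and the uniform rate $M_{\rm eff}^{-1/2}$.

The parameter $\lambda$ enters only through the use of an $N\times N$ normalized impedance. The real and imaginary parts of $t$ span a real space of dimension at most $2N$. By Eq. (4), $Z-Z_a$ is an exact linear function of the block of $G$ on that space. The Proposition describes this block with error $O(\mu/\nu)$ for every $\lambda$.

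### F. Comparison with analytic continuation

Without loss, the form (6) vanishes identically. Then $r$ is unitary, $\bar t=r^\dagger t$, and $\mathrm{Re}\,Z_a=t^\dagger t=t^Tr^{-1}t$. The last expression is analytic in $k$. For uniform loss and fixed perturber position, the continued resistance in Eq. (1) is therefore

$$R_{avg}=t^Tr^{-1}t,\qquad\text{whereas}\qquad R_s=t^\dagger t.\tag{30}$$

This identifies the origin of the divergent sums. The matrix $r^{-1}$ has poles at the complex conjugates of the resonances of the cavity with an absorbing perturber. In contrast, $R_s$ involves only damped trajectories, and it remains positive semidefinite under any truncation of their sum.

When $\delta$ is small, Sec. IV D gives $x^Tr^{-1}x=1+O(\delta)$, so $R_{avg}=W^T[1+O(\delta)]W$. Also, to first order in $\kappa$,

$$\gamma=2\kappa\,\mathrm{Tr}(-ir^\dagger dr/dk)=4\pi\kappa/\Delta k,$$

where $1/\Delta k$ is the density of states defined by the delay time [11]. The resistance and loss parameter of Refs. [5,6] are thus recovered when little is absorbed between encounters with the perturber.

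Otherwise Eq. (1) can fail, even with a single short trajectory. For one port and large $\gamma$, Eq. (15) gives

$$\langle|Z-Z_a|^2\rangle=\frac{8R_s^2}{\gamma}\big[1+O(\gamma^{-1/2})\big].\tag{31}$$

Let $z=e^{(ik-\kappa)L}$ and $0<c<1$, and put $\tau_1=\sqrt{c/2}\,(1+z)$ and $\tau_2=\sqrt{1-c}$. Consider two cavities, labeled $\sigma=1,2$, with

$$Z_a=1+cz,\qquad r=\mathrm{diag}(z^3,z^2,z^5,z^4,z,\dots,z),$$

$$t^{(1)}=z\,(\tau_1,\tau_2,0,\dots,0)^T,\qquad t^{(2)}=z^2(0,0,\tau_1,\tau_2,0,\dots,0)^T.\tag{32}$$

Substitution shows that the absorbed power vanishes for $|z|=1$. For fixed $\hat I$ and $\hat a$, that power is the real part of an analytic function of $z$ minus the squared norm of another. It is therefore superharmonic, and hence nonnegative for $|z|<1$. Both cavities are passive, and

$$R_{avg}=1+\frac c2\Big(z+\frac1z\Big),\qquad R_s^{(\sigma)}=|z|^{2\sigma}\Big(1-c+\frac c2|1+z|^2\Big).\tag{33}$$

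Three conclusions follow.

1. **Equation (8) is uniformly accurate.** We have $\mu\le5(1-|z|^2)$ and $\gamma\ge M(1-|z|^2)$. On $1/2\le|z|\le1$, $\lambda$ is smooth and vanishes at $|z|=1$. Hence $\delta\le C(1-|z|^2)$ for all $z$, with $C$ depending on $c$. The error is $O(M^{-1/2})$ at every frequency and loss.

2. **Equation (1) fails by an unbounded factor.** It rescales the correctly normalized fluctuation by $R_s/R_{avg}$. This ratio is infinite when $e^{ikL}=-1$ and $\cosh\kappa L=1/c$. There Eq. (1) predicts no fluctuations for any fitted $\alpha$, although the true variance (31) is positive.

3. **Port-to-port trajectories are insufficient.** The two cavities have identical $Z_a$, $R_{avg}$ and $\alpha$ at every frequency and loss. Yet as $M\to\infty$ the ratio of their variances tends to $e^{-4\kappa L}$. No normalization built from those three quantities alone can be correct for both.

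### G. Configuration averaging

If the perturber is also moved, the Theorem applies at each position $X$. The mean impedance is exactly the position average of $Z_a(X)$, which is passive. In the ray approximation, $Z_a(X)$ contains the trajectories unblocked at $X$, so this average reproduces the weights $p_b$ of Ref. [6].

The full distribution is the corresponding mixture of the distributions (8). For one port at strong loss, the law of total variance gives

$$\mathrm{Var}\,Z=\mathrm{Var}_X\,Z_a+\Big\langle\frac{8R_s^2}{\gamma}\big[1+O(\gamma^{-1/2})\big]\Big\rangle_X.\tag{34}$$

The first term comes from trajectories being blocked and unblocked. It is system specific and does not appear separately in Eq. (1).

A ray estimate, which is not part of the proof, indicates the size of the corrections. The two-port billiard of Ref. [6] has area $0.115\ \mathrm{m}^2$ and two perturbers of diameter 5.1 cm. The mean path between encounters with a perturber is then $\ell\approx1.1$ m. With $\alpha=0.3$ at 6.9 GHz, we find $\lambda\approx2\kappa\ell\approx0.26$. Thus $R_s$ is about 20% below $\mathrm{Re}\,Z_a$. The metal cylinders of that experiment are not COE scatterers, so a direct test would require a perturber that mixes its channels.

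## V. Conclusions

For any passive reciprocal cavity with a COE perturber, Eq. (8) removes the short-trajectory effects at all levels of loss. Its ingredients are the impedance with an absorbing perturber, the power delivered to that perturber, and the total absorption of the perturber channels. The normalized impedance obeys RMT up to an error of optimal order $\delta/\sqrt{1+\gamma}$. The resistance and loss parameter of Refs. [5,6] are recovered when little power is lost between encounters with the perturber, and their formula can fail outside that regime.

The result concerns statistics at one frequency, and we have not optimized the constant in the bound. It assumes a random perturber and does not establish RMT statistics for a single deterministic billiard.
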